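# The thickness of a self-wetting metal film obeys universal bounds: GaIII on α-Ga(001)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the interaction between the surface and the buried interface of a self-wetting crystalline film that do not depend on the structure of either boundary. In Hartree theory, for any band structure, they limit the thickness to $O(\Delta E^{-1/2})$, where $\Delta E$ is the bulk cost of one layer. For a free-electron film with laterally uniform walls the limit is $O(\Delta E^{-1/3})$, and this exponent is optimal. Within the latter model, published total energies exclude every GaIII film of more than two layers on α-Ga(001).

---

A crystal may lower its surface energy by covering itself with a phase that is not stable in the bulk. Surface melting is the familiar case, and crystalline films of this kind have been observed in colloids [1]. The thickness is set by the bulk cost of the film and by the interaction between its two boundaries [2]. Misfit strain can stop the growth [3], and so can the layering of a liquid [4]. In a metal there is a further interaction, carried by the confined electrons, which oscillates and selects preferred thicknesses [5]. Its form at large thickness is known [6]. Its value at a few layers depends on the boundaries, and has had to be computed one film at a time.

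Bernasconi, Chiarotti and Tosatti [7] predicted that α-Ga(001) carries two layers of the high-pressure phase GaIII. They calculated films of up to three layers, and inferred from the trend that thicker ones should be unfavourable. X-ray diffraction [8] and LEED [9] have since found the cut-dimer termination, which counts as one layer in their scheme. (These papers call the face (010).) Comparing a few structures, by calculation or by a fit, gives no control over the energies of the infinitely many others.

In this letter we obtain that control from two inequalities that hold for all thicknesses and all temperatures. The first allows any band structure and any atomic arrangement of the boundaries, and includes self-consistent screening. The second is restricted to free electrons between flat walls, but its constant is within 3% of the best possible. We apply both to gallium, and identify an X-ray reflection that counts the GaIII layers. We report no new total-energy calculation, and our bounds do not decide between one and two layers.

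The candidate surfaces form a single family. In the axes of Ref. [7], each (001) plane has two atoms per cell, at

$$(0,\;y_j+\eta_j),\qquad (\tfrac12,\;y_j+\tfrac12-\eta_j),\qquad y_j\in\{0,\tfrac12\},\tag{1}$$

with $|\eta_j|=\eta\simeq0.08$ in the bulk. Across a metallic contact, $y_j$ changes and $\eta_j$ keeps its sign. Across a dimer contact, $y_j$ is unchanged and $\eta_j$ reverses. In the Ising notation used for polytypes [10], α-Ga is thus the sequence $++--\cdots$ of signs $s_j$ of $\eta_j$.

After a shift of origin by 0.088, the coordinates published for the two-layer film give $y_j=0,\frac12,0,0$ and $\eta_j=-0.088,-0.083,-0.086,+0.090$. Its three outer planes have a common sign, and we take epitaxial GaIII to be the continuation of this stacking. An $n$-layer film then has $n$ metallic contacts above the first dimer contact. The surfaces A, B and C of Ref. [7] are $n=0$, 1 and 2. Increasing $n$ inserts bulk GaIII between the same two boundaries, and this is the only property of the structure that the bounds will use.

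Consider then any film that has its bulk structure in $0<z<L=nd$, where $d$ is the layer spacing. Everything outside this slab, including any relaxed or reconstructed layers, belongs to one of two *walls*. The walls do not change with $n$, apart from a rigid translation. We compare four crystals in the same long box, periodic in the plane. Crystal 11 has both walls. In crystals 10, 01 and 00, the right wall, the left wall, or both are replaced by more of the film material. Their free energies per surface atom define the interaction

$$V_n=F_{11}+F_{00}-F_{10}-F_{01}.\tag{2}$$

In the limit of a long box, the surface energy is

$$\sigma_n=\sigma_\infty+n\,\Delta E+V_n ,\tag{3}$$

where $\sigma_\infty$ is the sum of the energies of the isolated surface and interface. If $|V_n|\le b_n$, a film of $n$ layers cannot be the equilibrium one whenever

$$(n-\ell)\,\Delta E>b_n+b_\ell\quad\text{for some }\ell<n.\tag{4}$$

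The unknown $\sigma_\infty$ has dropped out, so the task is to find $b_n$.

We begin with Hartree theory for clamped ions. Let $\rho^+$ be the ionic charge density. Let $v$ be any fixed local potential, for example the short-range part of a pseudopotential plus a frozen exchange-correlation potential. The free energy of a neutral crystal is the maximum over $u$ of the concave functional

$$\mathcal F[u]=\Omega\Big(-\frac{\hbar^2\nabla^2}{2m}+v+u\Big)-\int\rho^+u-\frac1{8\pi e^2}\int|\nabla u|^2 ,\tag{5}$$

where $\Omega(H)=-2T\,\mathrm{Tr}\ln(1+e^{-H/T})$ and $k_B=1$. The maximizer is the Hartree potential measured from the Fermi level. It satisfies $-\nabla^2u=4\pi e^2(\rho-\rho^+)$, with $\rho$ the electron density. Let $a$ be the area per surface atom. Our first result is the following.

*Suppose that in each of the four crystals the slab holds at most $Zn$ electrons per surface atom, and that their Hartree potentials differ there by at most $\Phi$. Then, for any walls, any temperature and $n\ge2$,*

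$$|V_n|\le\frac{Kn}{(n-1)^2},\qquad K=\frac{\pi^2}{4d^2}\left[\frac{\hbar^2Z}{m}+\frac{ad}{4\pi e^2}\Big(\Phi^2+\frac{\hbar^4}{m^2d^4}\Big)\right].\tag{6}$$

To prove it we rotate two crystals slowly into one another across the film, so that they exchange their right walls. The device is related to the Lieb–Schultz–Mattis twist and to the IMS localization formula [11].

Let $(1,2)$ denote either of the pairs $(11,00)$ and $(10,01)$, and let $(1',2')$ be the other, with $1'$ having the left side of 1 and the right side of 2. Let $H_1,H_2$ be the self-consistent Hamiltonians, and put $\bar u=(u_1+u_2)/2$ and $D=u_1-u_2$. Choose an angle $\theta(z)$ equal to 0 for $z\le0$ and to $\pi/2$ for $z\ge L$.

Conjugate $H_1\oplus H_2$ with the $2\times2$ rotation through $\theta(z)$. The kinetic energy acquires an off-diagonal term and the diagonal term $\lambda(z)=\hbar^2\theta'^2/2m$. Since $v_1=v_2$ in the slab, the two diagonal blocks are precisely the Hamiltonians of crystals $1'$ and $2'$ in the trial potentials

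$$u_{1'}=\bar u+\lambda+\tfrac12D\cos2\theta,\qquad u_{2'}=\bar u+\lambda-\tfrac12D\cos2\theta .\tag{7}$$

Reversing the sign of the off-diagonal blocks is a unitary operation, and $\Omega$ is concave. Deleting these blocks therefore cannot lower $\Omega$:

$$\Omega(H_{1'})+\Omega(H_{2'})\ge\Omega(H_1)+\Omega(H_2).\tag{8}$$

The ionic charges also agree in the slab, so the sum of the two integrals $\int\rho^+u$ increases by $\int(\rho_1^++\rho_2^+)\lambda$.

For the field energy, the Cauchy–Schwarz inequality gives $|\nabla(D\cos2\theta)|^2\le|\nabla D|^2+4\theta'^2D^2$. Hence

$$|\nabla u_{1'}|^2+|\nabla u_{2'}|^2-|\nabla u_1|^2-|\nabla u_2|^2\le4\nabla\bar u\cdot\nabla\lambda+2\lambda'^2+2\theta'^2D^2 .\tag{9}$$

By Poisson's equation, the first term on the right contributes $\int(\rho_1+\rho_2-\rho_1^+-\rho_2^+)\lambda$ to the field energy. The ionic charges cancel. Because $F_{1'}$ and $F_{2'}$ are maxima of (5), we obtain

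$$F_1+F_2-F_{1'}-F_{2'}\le\int\Big[(\rho_1+\rho_2)\lambda+\frac{\lambda'^2+\theta'^2D^2}{4\pi e^2}\Big].\tag{10}$$

Now let $\theta'$ rise linearly from 0 to $\kappa=\pi/[2(n-1)d]$ across the first layer, stay constant, and fall linearly to 0 across the last. Per surface atom, the three terms of (10) are at most

$$\frac{n\kappa^2\hbar^2Z}{m},\qquad \frac{a}{4\pi e^2}\,\frac{2\hbar^4\kappa^4}{3m^2d},\qquad \frac{n\kappa^2ad\,\Phi^2}{4\pi e^2}.$$

Since $2\kappa^2d^2/3n\le\pi^2/12<1$, their sum is at most the right side of (6). The two choices of the pair $(1,2)$ bound $V_n$ and $-V_n$, which completes the proof.

If $Z$ and $\Phi$ can be chosen independent of $n$, it follows that *the equilibrium thickness satisfies*

$$n<(1+\sqrt2)\sqrt{K/\Delta E}+4 .\tag{11}$$

To see this, put $N=\sqrt{K/\Delta E}$ and $\ell=\lceil N\rceil+1$. Then $\ell<N+2$ and $b_\ell/\Delta E\le N+1$. Any $n$ that violates (11) has $b_n/\Delta E\le(\sqrt2-1)N+0.18$, so (4) excludes it.

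A much tighter bound holds in the model commonly used for quantum size effects [5,6]. The electrons are independent, and are free inside the film with Fermi energy $\mu=\hbar^2k_F^2/2m$. The wall potentials depend only on $z$, but are otherwise arbitrary. They may be finite barriers, wells with bound states, or semi-infinite periodic stacks. All other contributions to the energy are taken to be linear in $n$.

*For any two such walls, any temperature and $X=k_FL-1>0$,*

$$|V|\le P\left(\frac{1.024}{X^2}+\frac{3.01}{X^4}\right),\qquad P=\frac{a\mu k_F^2}{2\pi^2}.\tag{12}$$

Let $r_1,r_2$ be the reflection amplitudes of the walls at the energy $E=\hbar^2q^2/2m$ of normal motion, and put $A=r_1r_2e^{2iqL}$. We use the known result [6] that the interaction changes the number of states below $E$, per spin and per parallel momentum, by $-\pi^{-1}\,\mathrm{Im}\ln[1-A(E+i0)]$. Integration over the parallel momentum gives

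$$V=\frac{am}{\pi^2\hbar^2}\,\mathrm{Im}\int dE\;T\ln\big(1+e^{(\mu-E)/T}\big)\ln(1-A).$$

The function $\ln(1-A)$ is analytic in the upper half plane and decays there. We fold the contour onto the line $E=\mu+i\omega$. Across this line the thermal factor jumps by $iS_T(\omega)$, where $S_T(\omega)$ is the multiple of $2\pi T$ nearest to $\omega$, and $S_0(\omega)=\omega$. Thus

$$V=-\frac{am}{\pi^2\hbar^2}\int_0^\infty d\omega\;S_T(\omega)\,\arg\big[1-A(\mu+i\omega)\big].\tag{13}$$

On this line we can write $q=k_F(\sqrt{1+t^2}+it)$ with $t>0$. Then $\omega\,d\omega=4\mu^2(t+2t^3)\,dt$.

The walls enter only through a passivity inequality, as in the known bounds on the Casimir force between mirrors [12]. Here it needs care, since $|r|$ can exceed 1 at complex energy. Take a wall occupying $z>0$, and the decaying solution that equals $\psi=e^{iqz}+re^{-iqz}$ in front of it. The Schrödinger equation gives

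$$\mathrm{Im}(\psi^*\psi')\big|_{z=0}=(1-|r|^2)\,\mathrm{Re}\,q+2\,\mathrm{Im}\,q\;\mathrm{Im}\,r=\frac{2m\omega}{\hbar^2}\int_0^\infty|\psi|^2dz\ge0 .\tag{14}$$

As $\mathrm{Im}\,q/\mathrm{Re}\,q\le t$, this implies $|r|^2-2t|r|\le1$, and so $|r|\le t+\sqrt{1+t^2}\le e^t$. It follows that

$$|A|\le e^{-2Xt},\qquad|\arg(1-A)|\le h\equiv\arcsin e^{-2Xt}.\tag{15}$$

The primitive $\int_0^\omega(S_T-\omega')\,d\omega'$ equals $-\frac12(S_T-\omega)^2$ and is never positive, while $h$ decreases with $\omega$. Integration by parts then gives $\int S_Th\,d\omega\le\int\omega h\,d\omega$. The zero-temperature bound therefore holds at every $T$.

Writing $\arcsin x=\sum_j\alpha_jx^j$, we find

$$|V|\le4P\int_0^\infty(t+2t^3)\,h\,dt=P\sum_j\alpha_j\Big(\frac1{j^2X^2}+\frac3{j^4X^4}\Big).\tag{16}$$

The sums are $\sum\alpha_j/j^2=1.0233\ldots$ and $\sum\alpha_j/j^4=1.0022\ldots$, which proves (12).

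For thick films the bound is $C/n^2$, with $C=1.024\,a\mu/2\pi^2d^2$. Taking $\ell\simeq(2C/\Delta E)^{1/3}$ in (4) gives, as $\Delta E\to0$,

$$n\le\big[2.12+o(1)\big]\,(C/\Delta E)^{1/3}.\tag{17}$$

*The leading constant in (12) cannot be lowered by as much as 3%, and the exponent in (17) cannot be lowered at all.* To show this, set $T=0$ and suppose that $r_1r_2\to R$ as $\omega\to0$. Dominated convergence in (13) recovers the known asymptotic form [6]

$$V=\frac{a\mu}{2\pi^2L^2}\Big[\mathrm{Im}\,\mathrm{Li}_3\big(Re^{2ik_FL}\big)+o(1)\Big].\tag{18}$$

For hard walls the bracket reaches $\pi^3/18\sqrt3=0.9945$, against 1.024 in (12). Now take $k_Fd=\pi$, and set the hard walls back from the film by a large fixed distance, chosen to give this maximal value. Then $V_n>0$ for all $n$, and $V_n\simeq0.97\,C/n^2$ at large $n$. The minimum of (3) lies at $n\simeq1.25\,(C/\Delta E)^{1/3}$.

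This divergence requires commensuration. *If $R\ne0$ and $2k_Fd$ is not a multiple of $\pi$, the thickness at $T=0$ stays bounded even as $\Delta E\to0$.* Indeed,

$$\mathrm{Im}\,\mathrm{Li}_3(\zeta)=\frac{\mathrm{Im}\,\zeta}{2}\int_0^\infty\frac{x^2e^x\,dx}{|e^x-\zeta|^2}$$

has the sign of $\mathrm{Im}\,\zeta$. The points $Re^{2ik_Fnd}$ either fill a circle densely or form a regular polygon with at least three vertices. In both cases they return infinitely often to a closed arc in the open lower half plane, so $V_{n_0}<0$ for some $n_0$. Since $V_n\to0$, every sufficiently thick film lies above the film $n_0$ for all $\Delta E\ge0$.

For gallium we also need to compare neighbouring thicknesses at $T=0$. Write $X_n=\beta n-1$, with $\beta=k_Fd$, and put $\delta=|2\pi-2\beta|$ and $w_n=e^{-2X_nt}$. Going from $\ell$ to $n=\ell+p$ multiplies $|A|$ by $w_n/w_\ell$. It also rotates $A$ through an angle that is at most $p(\delta+\beta t^2)$ modulo $2\pi$.

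The derivatives of $\arg(1-A)$ with respect to the modulus and the phase of $A$ are bounded by $1/(1-|A|^2)$ and $|A|/(1-|A|)$. Shrinking $A$ first and rotating it afterwards, we see that $\arg(1-A)$ changes by at most

$$\operatorname{artanh}w_\ell-\operatorname{artanh}w_n+p\,(\delta+\beta t^2)\,\frac{w_n}{1-w_n}.$$

Integrating term by term, as in (16), gives

$$\frac{|V_n-V_\ell|}{P}\le1.052\Big(\frac1{X_\ell^2}-\frac1{X_n^2}\Big)+3.02\Big(\frac1{X_\ell^4}-\frac1{X_n^4}\Big)+p\Big(\frac{1.645\,\delta}{X_n^2}+\frac{1.083\,(3\delta+1.5\beta)}{X_n^4}+\frac{15.3\,\beta}{X_n^6}\Big).\tag{19}$$

We take all material parameters from Ref. [7]. In mRy per surface atom, they are $\sigma_2=47$, $\sigma_3=60$ and $\Delta E\simeq5$. The nearly square cell of side 4.377 Å gives $a=9.58$ Å$^2$. The two-layer film has mean spacing 1.59 Å and is 8% denser than bulk epitaxial GaIII, so $d=1.72$ Å. With three electrons per atom, $\mu=11.7$ eV, $\beta=3.016$, $\delta=0.252$ and $P=1285$ mRy.

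With $Z=3$ and the generous choice $\Phi=12$ eV, the general result (11) gives $n\le55$. This is loose, but it allows the full three-dimensional potentials of both phases and any reconstruction of either boundary.

In the flat-wall model we first take $L=nd$. This is the cautious choice, because any further width of free electrons can be counted as part of a wall. Equation (12) gives

$$b_3=21.2,\quad b_4=11.0,\quad b_5=6.7,\quad b_6=4.5,\quad b_7=3.3\ \ \text{mRy}.$$

Since $3\Delta E>b_4+b_7$, criterion (4) excludes every $n\ge7$ without using any surface energy.

The remaining films are controlled by $\sigma_n=\sigma_3+(n-3)\Delta E+V_n-V_3$. Equation (19) gives $|V_4-V_3|\le15.4$ mRy and $|V_5-V_3|\le20.7$ mRy. For $n\ge6$ we use $|V_n-V_3|\le b_3+b_6\le25.8$ mRy. Hence

$$\sigma_4\ge49.6,\qquad\sigma_5\ge49.3,\qquad\sigma_n\ge49.2+5(n-6)\quad(n\ge6).\tag{20}$$

*Within the flat-wall model, whatever the two wall potentials, the published energies place every GaIII film of more than two layers above the two-layer film.*

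The margin in (20) is about 2 mRy, comparable with the uncertainty of the input energies. It widens if the free region has the usual jellium width $(n+1)d$ of the $n+1$ planes. Then $|V_4-V_3|\le7.3$ mRy and $|V_n-V_3|\le15.6$ mRy for $n\ge5$, so $\sigma_n>54$ mRy for all $n\ge4$. The same choice requires $|V_3-V_2|\le15.4$ mRy, and the published value of 8 mRy obeys this. The argument never uses the calculated energy of the cut-dimer surface, so it is compatible with the experiments [8,9].

The integer $n$ can be measured at a single point of one crystal truncation rod [13]. At the in-plane momentum transfer $(1,2,0)$, the plane (1) scatters with amplitude $2i\sin4\pi\eta_j$, whatever its height or its value of $y_j$. In the limit of weak absorption, the sum over planes equals the depth average of its partial sums.

Take $s_1=+1$. Below the film, the partial sums of the signs $s_j$ cycle through $n+1,\,n,\,n-1,\,n$. The values $n\pm1$ both extend over a dimer spacing, so the average is exactly $n$. The kinematic amplitude of a terrace, per cell and in units of the atomic form factor, is therefore

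$$f(1,2,0)=2i\Big[n\sin4\pi\eta+\sum_j\big(\sin4\pi\eta_j-s_j\sin4\pi\eta\big)\Big].\tag{21}$$

The last sum contains only the lateral relaxations. The coordinates quoted above, with bulk values in deeper planes, give $|f|/(2\sin4\pi\eta)=2.06$. Apart from such corrections and Debye–Waller factors, films of 0, 1, 2 and 3 layers have intensities in the ratio $0:1:4:9$, independently of all vertical relaxations.

Finally, we state how far these results reach. Equations (6) and (12) contain nothing specific to gallium. They apply to any coherent film within their respective models, and reduce the search for its equilibrium thickness to a finite list fixed in advance. An added dispersion force of order $n^{-2}$ would change the constant in (17) but not the exponent, although it could alter the behaviour at exact coexistence.

Neither bound includes the self-consistent response of exchange and correlation, or relaxations that vary with thickness. The limit of two layers also neglects lateral Bragg scattering, which is present in α-Ga. It is a theorem about the flat-wall model with the energies of Ref. [7] as input, and not a first-principles determination of the ground state. Why those energies favour two layers while diffraction finds one remains open.
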